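\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\Din}{\cD_{\mathrm{in}}}
\newcommand{\Dout}{\cD_{\mathrm{out}}}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\dist}{dist}

\title{Universal dynamics near zero in a nonconservative\\ nonlinear Schr\"odinger equation}
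\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We exhibit an explicit scalar nonlinear Schr\"odinger equation on the circle whose small solutions reproduce, up to an arbitrarily small error in the vector field, every smooth flow on every closed manifold. The equation is $-\ii u_t=u_{xx}+u^2$ with three additional monomials, whose degrees may be arbitrarily high and whose coefficients may be arbitrarily small. It is fixed once and for all, and the flow to be reproduced is selected by the initial data alone. Given a vector field $Y$ on a closed manifold $M$, every neighborhood of zero in the Wiener algebra contains an exponentially attracting invariant manifold $M\times\T^N$ on which the dynamics is $C^r$-close to the product of $Y$, slowed down, with a rotation. In particular, infinitely many chaotic attractors accumulate at zero. The proof uses no numerical computation. It combines a network of reactions with arbitrary stable dynamics, a choice of integer Fourier modes whose near-resonances realize the network, and a normal form which controls all remaining modes.
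\end{abstract}

\bigskip
\centerline{{\bf AMS subject classifications}}
\medskip
\centerline{35B40, 35B41, 35Q55, 37D10, 37L10}

\section{Introduction}

This paper concerns the nonlinear Schr\"odinger (NLS) equations
\begin{equation}\label{eq:NLS}
-\ii u_t=u_{xx}+u^2f(u),\qquad x\in\T=\R/2\pi\Z,
\end{equation}
where $f$ is a convergent power series in $u$ and $\bar u$ with $f(0)\neq0$. They form the quadratic, one-dimensional case of the class studied by Jaquette, Lessard and Takayasu \cite{JLT}. Those authors found an open set of solutions homoclinic to zero, and deduced that there is no nonconstant analytic conserved quantity. They then asked which dynamics such an equation can have beyond those inherited from its linear part and from the ODE $\dot z=\ii z^2f(z)$. Their list of open problems for the model case
\begin{equation}\label{eq:quad}
-\ii u_t=u_{xx}+u^2,
\end{equation}
which they also propose for the rest of the class, includes the existence of invariant tori, of connections between nontrivial invariant sets, and of chaos.

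We show that a single equation of the form \eqref{eq:NLS} approximates all finite-dimensional dynamics (Theorem \ref{thm:main}). It does so for all time, on attractors, and in every neighborhood of zero. The equation can be taken to agree with \eqref{eq:quad} to any prescribed order. The three phenomena just listed are special cases (Corollary \ref{cor:chaos}).

The nontrivial recurrent solutions found in this class so far are regular. Equilibria of \eqref{eq:quad}, and orbits joining them to zero, were obtained with computer assistance in \cite{JLT}. Jaquette \cite{J1} found integrable subsystems of periodic and quasi-periodic solutions for pure powers. Other work treats unbounded solutions and complex time \cite{JLT2,J2,FS}, motivated by a conjecture of Cho, Okamoto and Sh\=oji \cite{COS}. Outside the class, horseshoes were constructed under generic hypotheses for a damped and driven cubic NLS \cite{LMSW,Li}, and Turaev and Zelik \cite{TZ} proved space-time chaos for forced Ginzburg--Landau equations on the line.

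As in \cite{JLT}, we work in the Wiener algebra, where \eqref{eq:NLS} is locally well-posed near zero.

\begin{definition}
Let $A(\T)$ be the space of functions $u=\sum_ku_ke^{\ii kx}$ with $\|u\|=\sum_k|u_k|<\infty$. A compact invariant set $\cM\subset A(\T)$ is \emph{exponentially attracting} if there are $C,c>0$ and a neighborhood of $\cM$ in $A(\T)$ such that every solution starting there exists for $t\geq0$ and satisfies $\dist(u(t),\cM)\leq Ce^{-ct}$.
\end{definition}

Fix an even integer $m\geq50$, put $n=5(m+1)$, and fix any $\mu_1,\mu_2,\mu_3>0$. Our equation is
\begin{equation}\label{eq:main}
-\ii u_t=u_{xx}+u^2+\mu_1u^{m+1}+\ii\mu_2u^2\bar u^{m+1}+\ii\mu_3|u|^{2n}u .
\end{equation}
It has the form \eqref{eq:NLS}. Changing the length of the circle amounts to changing the $\mu_j$.

\begin{theorem}\label{thm:main}
Let $Y$ be a smooth vector field on a closed Riemannian manifold $M$, and let $r\geq1$ and $\tau>0$. There are integers $k_1,\dots,k_N$, a number $\beta>0$, and a $C^r$ embedding of $M\times\T^N$ into $\{u\in A(\T):0<\|u\|<\tau\}$ whose image is invariant and exponentially attracting for \eqref{eq:main}. On this manifold the flow is given by
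\begin{equation}\label{eq:reduced}
\dot p=\beta\big(Y(p)+E_0(p,\varphi)\big),\qquad \dot\varphi_j=-k_j^2+\beta E_j(p,\varphi),
\end{equation}
where $\|(E_0,\dots,E_N)\|_{C^r}<\tau$. The same holds if any real-analytic term $u^2\cdot O(|u|^{5n})$ is added to \eqref{eq:main}.
\end{theorem}

Solutions on the manifold are close to sums of $N$ Fourier modes $e^{\ii k_jx}$. The $\varphi_j$ are their phases, and $p$ is read off from their moduli.

\begin{corollary}\label{cor:chaos}
For equation \eqref{eq:main}, every punctured neighborhood of zero in $A(\T)$ contains:
\begin{enumerate}[(a)]
\item infinitely many disjoint exponentially attracting manifolds, each with positive topological entropy and with a positive Lyapunov exponent at every point;
\item exponentially attracting invariant tori of arbitrarily large dimension;
\item two disjoint compact invariant sets together with an orbit connecting them.
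\end{enumerate}
\end{corollary}

Results of this kind began with the realization of vector fields in parabolic equations by Pol\'a\v{c}ik \cite{P}, Dancer and Pol\'a\v{c}ik \cite{DP}, and Vakulenko \cite{V}. More recently, Tao \cite{Tao} proved universality for potential wells and systems of wave equations, and Torres de Lizaur \cite{TdL} for the Euler equations on Riemannian manifolds. In those works the nonlinearity, coefficients, domain or metric depend on the flow to be realized. In Theorem \ref{thm:main} only the initial data do, as in the universal dynamics of Bonatti and D\'iaz \cite{BD} for diffeomorphisms. We know of no earlier fixed semilinear equation on a compact domain with this property on attractors. For comparison, scalar parabolic equations on the circle obey a Poincar\'e--Bendixson theorem \cite{FM}, and the linearly damped cubic NLS has a finite-dimensional global attractor \cite{G}.

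We do not decide whether \eqref{eq:quad} itself has an unstable chaotic set. Theorem \ref{thm:main}, however, is false for \eqref{eq:quad}, so some dependence on $\bar u$ is necessary.

\begin{proposition}\label{prop:holo}
If $f$ is entire and holomorphic, then no orbit in an exponentially attracting set of \eqref{eq:NLS} has a positive Lyapunov exponent.
\end{proposition}

The parameters missing from \eqref{eq:main} are supplied by arithmetic. When $m+1$ modes nearly satisfy $(\sum k_i)^2=\sum k_i^2$, the terms $u^{m+1}$ and $u^2\bar u^{m+1}$ together produce growth or decay at a rate inversely proportional to the mismatch. We call this a reaction. By choosing the modes we prescribe many reactions and their rates, while the last term of \eqref{eq:main} damps everything else. Designing a set of frequencies with prescribed resonances is an idea of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, who used it over finite times.

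The remaining sections proceed as follows. Section \ref{sec:network} builds a network of reactions which imitates $Y$. Section \ref{sec:modes} realizes it with integer frequencies, and Section \ref{sec:normal} derives the rate equations from \eqref{eq:main}. Section \ref{sec:proof} assembles the proofs, and Section \ref{sec:open} collects open questions.

\section{A universal network of reactions}\label{sec:network}

Fix $M,Y,r,\tau$, and put $s=r+10$. We shall choose small parameters in the order $\varsigma,\delta,\varepsilon,h,1/T$, each after all the previous ones. We use $\N=\{0,1,\dots\}$.

\subsection{Normally attracting manifolds}

Call a compact invariant manifold \emph{normally attracting} if the linearized dynamics contracts its normal bundle at a uniform exponential rate exceeding $s$ times every tangential rate. We use the classical persistence theorem; see \cite{F1,HPS}, and \cite[\S14]{R} and \cite{BLZ} for Banach spaces.

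\begin{theorem}\label{thm:persist}
Let $\cM_0$ be a closed $C^s$ submanifold of a Banach space, invariant and normally attracting for a smooth local diffeomorphism $P_0$. There is a neighborhood $\mathcal U$ of $\cM_0$ with the following property. Every smooth map $P$ sufficiently $C^s$-close to $P_0$ near $\cM_0$ has a normally attracting $C^s$ invariant manifold, which attracts $\mathcal U$ exponentially and contains every invariant subset of $\mathcal U$. This manifold tends to $\cM_0$ in $C^{s-1}$ as $P\to P_0$. The same holds for finite-dimensional flows.
\end{theorem}

We first encode $Y$ in a system of a special form, by the familiar device of treating monomials as new variables. The variables $I_j>0$ are indexed by \emph{hubs}: the integers $1,\dots,d$ and the multi-indices $\alpha\in\N^d$ with $1\leq|\alpha|\leq d'$. For each $\alpha$ choose $i(\alpha)$ with $\alpha_{i(\alpha)}\geq1$, and let $\alpha'$ be $\alpha$ with this entry lowered by one. Put $I_{\alpha'}=1$ if $\alpha'=0$. Consider
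\begin{equation}\label{eq:hub}
\dot I_j=I_jF_j(I),\qquad F_i=\varsigma\sum_\alpha p_{i\alpha}I_\alpha,\qquad F_\alpha=I_{i(\alpha)}I_{\alpha'}-I_\alpha+\varsigma\sum_ip_{i\alpha}I_i .
\end{equation}

\begin{lemma}\label{lem:hub}
One can choose $d,d'$, real numbers $p_{i\alpha}$ and $\varsigma>0$ so that \eqref{eq:hub} has a normally attracting invariant copy of $M$ in the positive orthant, with induced field $\varsigma Y'$ and $\|Y'-Y\|_{C^r}<\tau/3$.
\end{lemma}

\begin{proof}
Embed $M$ in $(0,\infty)^d$ and extend $Y$ to a field $\widehat Y$ on a tubular neighborhood, with normal contraction strong enough to make $M$ normally attracting. Approximate $\widehat Y_i/(I_iI_1)$ in $C^s$ by polynomials. This yields fields $\dot I_i=I_i\sum_{|\alpha|\geq1}p_{i\alpha}I_1^{\alpha_1}\cdots I_d^{\alpha_d}$ arbitrarily close to $\widehat Y$.

For $\varsigma=0$, the graph $I_\alpha=I_1^{\alpha_1}\cdots I_d^{\alpha_d}$ consists of equilibria of \eqref{eq:hub}. The transverse Jacobian is triangular with diagonal entries $-I_\alpha$. By Fenichel's theorem \cite{F2}, for small $\varsigma$ there is a nearby attracting slow manifold, on which the field is $\varsigma$ times the above polynomial field, plus $O(\varsigma^2)$ in $C^s$. Apply Theorem \ref{thm:persist} within the slow manifold.
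\end{proof}

\subsection{Construction of the network}

The network has a finite set $S$ of \emph{active letters} and a finite set $\Sigma$ of \emph{passive letters}. Put $\hS=S\sqcup\Sigma$. Each letter will become a Fourier mode. A \emph{word} is an element of $\Z^{\hS}$, and its length $|\gamma|$ is its $\ell^1$ norm. We write $[j]$ for the word of one letter, $\one_X=\sum_{j\in X}[j]$, and $c_\nu=|\nu|!/\prod\nu_j!$ for $\nu\geq0$.

A \emph{reaction} $e$ consists of an input word $\nu^e\geq0$ of length $m+1$ and an output letter $o(e)$ which is not an input. It involves exactly one passive letter. Either this letter is the output (\emph{type I}), or it occurs once as an input (\emph{type II}).

The set $S$ consists of the hubs and of disjoint \emph{clusters} $X_0,\dots,X_Q$. The cluster $X_q$ contains three disjoint \emph{ports} $\Pi_q^1,\Pi_q^2,\Pi_q^3$. Each port consists of a \emph{block} of six letters and one \emph{filler} letter. For $q\geq1$ these $21$ letters make up $X_q$, whereas $X_0$ has $m+1$ letters in all. For a port $\Pi$ with block $B$ and filler $z$, and a word $\omega\geq0$ with $|\omega|\leq42$, put
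\[
\Pi(\omega)=\omega+\one_B+(m-5-|\omega|)[z].
\]
This word has length $m+1$ and contains $z$ at least three times. A reaction with this input is said to \emph{own} $B$. The reactions are as follows.

\begin{itemize}
\item The reaction $e_0$ has input $\one_{X_0}$ and a passive output $\sigma_0$. It owns the block of $\Pi_0^3$.
\item For $1\leq q\leq Q$ and $i=1,2$, the reaction $e_q^i$ has input $\Pi_{q-1}^i(i\one_{X_q})$. The two reactions $e_q^1,e_q^2$ share one passive output $\sigma_q$.
\item There are $Q$ \emph{hub reactions}, listed below; the list defines $Q$. Each has its own passive letter $\sigma$. The $q$th has input $\Pi_q^3(\omega)$, where:
\begin{enumerate}[(H1)]
\item $\omega=[j]$, one reaction for each hub $j$;
\item $\omega=2[\alpha]$, one for each $\alpha$;
\item $\omega=[i]+[\alpha]$, one for each $p_{i\alpha}\neq0$;
\item $\omega=[i(\alpha)]+[\alpha']+[\sigma]$, one for each $\alpha$, with $[\alpha']$ omitted if $\alpha'=0$.
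\end{enumerate}
In (H1)--(H3) the output is $\sigma$. In (H4) the output is $\alpha$; these are the only reactions of type II.
\end{itemize}
Letters of $X_q$ have \emph{level} $\lev j=q$, and hubs have level $Q+1$.

Assign a real number $\lambda_e$ to each reaction. For $J\in(0,\infty)^S$, extended by zero outside $S$, define growth rates
\begin{equation}\label{eq:g}
g_j(J)=-\cD_j(J)+\sum_e\lambda_ec_{\nu^e}^2\big(g^{\mathrm{in}}_{e,j}-g^{\mathrm{out}}_{e,j}\big),\qquad j\in\hS\cup\{\infty\}.
\end{equation}
The symbol $\infty$ occurs in no word and stands for any other Fourier mode. The damping is
\[
\cD_j=(n+1)\sum_{\nu\in\N^S,\,|\nu|=n}\frac{c_\nu^2J^\nu}{\nu_j+1},
\]
and, with $\nu=\nu^e$,
\begin{align}
g^{\mathrm{in}}_{e,j}&=2J^\nu+2\nu_jJ^{\nu-[j]}\sum_{l\neq j}\frac{J_l}{\nu_l+1},\label{eq:gin}\\
g^{\mathrm{out}}_{e,j}&=\one_{j=o(e)}\sum_{i:\,\nu_i>0}\nu_i^2J^{\nu-[i]}\sum_l\frac{(2-\one_{l=j})J_l}{(\nu-[i])_l+1}.\label{eq:gout}
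\end{align}
We will see in Section \ref{sec:normal} that the squared moduli of the active modes approximately obey
\begin{equation}\label{eq:rate}
\dot J_j=2g_j(J)J_j,\qquad j\in S,
\end{equation}
and that $g_\sigma$ and $g_\infty$ govern the stability of the other modes.

\subsection{Dynamics of the network}

At the point $J=\one_{X_0}$, let $\Din$ be the common value of $\cD_j$ for $j\in X_0$, and let $\Dout=\cD_\infty$. Since $\Din\leq\Dout$ and $m\geq50$,
\begin{equation}\label{eq:Gamma}
\Gamma:=\Dout-\frac{2\Din}{m+2}\geq\frac{25}{26}\Dout .
\end{equation}

\begin{proposition}\label{prop:network}
For all small $\delta>0$, and then all small $\varepsilon>0$, there are $\lambda_e\neq0$ such that \eqref{eq:rate} has a normally attracting invariant copy $\cJ\subset(0,\infty)^S$ of $M$. The induced field is $2\delta\varsigma Y''$, where $\|Y''-Y\|_{C^r}<\tau/2$. Uniformly on $\cJ$, as $\varepsilon\to0$:
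\begin{enumerate}[(a)]
\item $J_j\asymp\varepsilon^{\lev j}$ for $j\in S$, and $J_j\to1$ for $j\in X_0$;
\item $g_\infty\to-\Gamma$, and $g_\sigma\leq-\Gamma/2$ for all $\sigma\in\Sigma$;
\item $\lambda_eJ^{\nu^e}=O(\varepsilon)$ if $e\neq e_0$ is of type I, and $\lambda_eJ^{\nu^e-[\sigma]}=O(1)$ if $e$ is of type II with passive letter $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $J_j=\varepsilon^{\lev j}I_j$. Set $\lambda_{e_0}c_{\nu^{e_0}}^2=\Din/(m+2)$. For $e\neq e_0$, with $\nu=\nu^e$, define $\lambda_e$ by
\[
2\lambda_ec_\nu^2J^\nu=\hat\lambda_e\varepsilon^{L_e}I^\nu\quad\text{(type I)},\qquad 2\lambda_ec_\nu^2J^{\nu-[\sigma]}=\hat\lambda_eI^{\nu-[\sigma]}\quad\text{(type II)}.
\]
Here $L_e\geq1$ is the highest level of an input, and the $\hat\lambda_e$ will not depend on $\varepsilon$. Then every $g_j$ is a polynomial in $(I,\varepsilon)$. By Theorem \ref{thm:persist} it suffices to analyze $\varepsilon=0$.

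Put $s_e=\sum_{l\in X_0}I_l/(\nu_l+1)>0$. At $\varepsilon=0$, a reaction $e\neq e_0$ of type I contributes
\[
r_{e,j}=\hat\lambda_es_e\nu_jI^{\nu-[j]}
\]
to $g_j$ for each input $j$ of level $L_e$. It contributes $-\sum_j\nu_jr_{e,j}$, summed over these inputs, to the rate of its output, and nothing else. A reaction of type II contributes $\hat\lambda_es_eI^{\nu-[\sigma]}$ to $g_\sigma$, the opposite to the rate of its output, and nothing else. The system is therefore triangular with respect to levels.

\emph{The cluster $X_0$.} For $j\in X_0$, with sums and products over $X_0$,
\[
I_jg_j=\frac{\Din}{m+2}\Big(I_j+\sum_lI_l\Big)\prod_lI_l-\frac1{n+1}\sum_{|\nu|=n+1}\nu_jc_\nu^2I^\nu .
\]
This vanishes at $I=\one$. By symmetry the Jacobian there has two eigenvalues. On the direction $\one$, homogeneity gives $(m+1-n)\Din<0$. On vectors of sum zero the eigenvalue is
\[
\frac{\Din}{m+2}-\frac1{2(n+1)}\sum_{|\nu|=n+1}c_\nu^2(\nu_i-\nu_j)^2,\qquad i\neq j .
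\]
Fix the other entries of $\nu$, and hence $t=\nu_i+\nu_j$. The weights are then proportional to $\binom t{\nu_i}^2$, a hypergeometric law, for which $(\nu_i-\nu_j)^2$ has mean $t^2/(2t-1)\geq t/2$. As $\nu_j$ has mean $t/2$, the eigenvalue is at most $\Din/(m+2)-\Din/2<0$. At this stable equilibrium, the damping and $e_0$ together contribute $-\Gamma$ to the rate of every letter outside $X_0$, and to $g_\infty$. The letter $\sigma_0$ receives an additional negative term.

\emph{The clusters $X_q$, $q\geq1$.} Set the variables of lower level equal to one, and let $U=\prod_{l\in X_q}I_l$. Choose the two constants $\hat\lambda_e$ for $e=e_q^1,e_q^2$ so that
\[
I_jg_j=\Gamma(-I_j+2U-U^2),\qquad j\in X_q .
\]
This vanishes at $I=\one$, with Jacobian $-\Gamma\,\mathrm{Id}$. The contributions to the shared output are $-21\cdot2\Gamma$ and $+21\cdot2\Gamma$. They cancel, so $g_{\sigma_q}=-\Gamma$. This cancellation is the reason for sharing $\sigma_q$.

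\emph{The hubs.} Set all cluster variables equal to one. Choose the remaining constants so that:
\begin{itemize}
\item (H1) adds $\Gamma$ to $g_j$;
\item (H2) adds $-\delta I_\alpha$ to $g_\alpha$;
\item (H3) adds $\delta\varsigma p_{i\alpha}I_\alpha$ to $g_i$, and hence $\delta\varsigma p_{i\alpha}I_i$ to $g_\alpha$;
\item (H4) adds $\delta I_{i(\alpha)}I_{\alpha'}$ to $g_\alpha$.
\end{itemize}
Then $g_j=\delta F_j$ for every hub. The passive letters have rate $-2\Gamma$ in (H1), and $-\Gamma+O(\delta)$ otherwise. The contraction rates of the clusters do not depend on $\delta$. For small $\delta$, the manifold of Lemma \ref{lem:hub} is therefore normally attracting for the whole system.
\end{proof}

\section{Choice of the Fourier modes}\label{sec:modes}

\subsection{Real frequencies}

For a word $\gamma$ and $\theta\in\R^{\hS}$, put
\[
K_\gamma=\sum_j\gamma_j\theta_j,\qquad\Omega_\gamma=\sum_j\gamma_j\theta_j^2,\qquad P_\gamma=2\Omega_\gamma-K_\gamma^2 .
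\]
Let $\varrho_e=\nu^e-[o(e)]$, let $\cR$ be the integer span of these words, and write $\equiv$ for congruence modulo $\cR$. Let $W=\{\theta:K_{\varrho_e}=0\text{ for all }e\}$ and $W_\Z=W\cap\Z^{\hS}$. Define the \emph{charge} $\chi(\gamma)=\sum\gamma_j\chi_j$, where $\chi_j=1$ for active letters, $\chi_j=1+m$ for passive outputs, and $\chi_j=1-m$ for passive inputs. The charge vanishes on $\cR$.

Order the reactions as follows: first the hub reactions, then $e_Q^1,e_Q^2,\dots,e_1^1,e_1^2$, and finally $e_0$. Each $\varrho_e$ is constant on every block, equals one on the block it owns, and vanishes on the blocks owned by later reactions. Call a letter of $\hS$ \emph{free} if it lies in no owned block. This triangular structure gives:
\begin{enumerate}[(F1)]
\item a nonzero element of $\cR$ has at least six nonzero entries;
\item for a word $\gamma$, the form $K_\gamma$ vanishes on $W$ if and only if $\gamma\in\cR$;
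\item for each owned block $B$, the word $\one_B$ is congruent to a word in the free letters.
\end{enumerate}

For an owned block $B$, let $y_B\in\one^\perp\subset\R^6$ be $(\theta_j)_{j\in B}$ minus its mean. The free frequencies and the $y_B$ are linear coordinates on $W$. The equations $K_{\varrho_e}=\Omega_{\varrho_e}=0$ successively determine $K_{\one_B}$ and $\Omega_{\one_B}$, and hence $|y_B|^2$, from the free frequencies. If $e$ owns $B$ and its other inputs are fixed, the required value of $|y_B|^2$ is
\[
\tfrac56\theta_{o(e)}^2+O(|\theta_{o(e)}|+1).
\]
All these values can be made positive. To do so, choose the outputs large one after another: first the hubs $\alpha$ in order of increasing $|\alpha|$, then the passive outputs in the order of the reactions.

Let the free frequencies range over a small ball about this choice, and let each $y_B$ range over its sphere. This defines a connected analytic manifold $V\subset W$, which spans $W$ and on which all $\Omega_{\varrho_e}$ vanish. It has two further properties.
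\begin{enumerate}[(F1)]\setcounter{enumi}{3}
\item If $\cI$ consists of the free letters and of four letters from each owned block, then the projection of $V$ to $\R^{\cI}$ has nonempty interior. Indeed, four small entries of $y_B$ can be prescribed arbitrarily.
\item At points of $V$, the differentials of the $\Omega_{\varrho_e}|_W$ are linearly independent. This follows from triangularity and $y_B\neq0$.
\end{enumerate}

The next two lemmas exclude unintended resonances.

\begin{lemma}\label{lem:divide}
Let $\gamma$ be a word.
\begin{enumerate}[(a)]
\item If $\Omega_\gamma|_W$ has rank at most two, then $\gamma$ has at most two nonzero entries.
\item If $\Omega_\gamma=K_\gamma\ell$ on $W$ for a linear form $\ell$, then $\gamma=b[i]$ or $\gamma=b([i]-[j])$ with $b\in\Z$.
\item If $\Omega_\gamma=K_\gamma\ell$ on $V$, the same holds with $\equiv$ in place of equality. In particular, $\Omega_\gamma=K_\gamma^2$ on $V$ implies $\gamma\equiv0$ or $[i]$, and $P_\gamma=0$ on $V$ implies $\gamma\equiv0$ or $2[i]$.
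\end{enumerate}
\end{lemma}

\begin{proof}
(a) Restriction to a hyperplane lowers the rank of a quadratic form by at most two. For an owned block $B$, the form $\sum_{j\in B}\gamma_jy_j^2$ has rank at most two on $\one^\perp$, so $\gamma$ has at most four nonzero entries in $B$. By (F4), the coordinates in the support of $\gamma$ are independent on $W$. Their number is therefore the rank.

(b) By (a), only $\gamma=b[i]+b'[j]$ with $bb'\neq0$ needs attention. Evaluating at $(\theta_i,\theta_j)=(b',-b)$ gives $b+b'=0$.

(c) Vary one $y_B$ on its sphere, keeping the other coordinates fixed. The part of $\Omega_\gamma-K_\gamma\ell$ which is quadratic in $y_B$ is constant on the sphere, so it equals $c|y_B|^2$ on $\one^\perp$. Hence $\sum_{j\in B}(\gamma_j-c)y_j^2$ has rank at most two on $\one^\perp$. At least two of the $\gamma_j$, $j\in B$, thus equal $c$, and $c\in\Z$.

On $V$, the functions $K_\gamma$ and $\Omega_\gamma$ depend only on the class of $\gamma$. By (F3), we may therefore assume that $\gamma$ is supported in a set $\cI$ as in (F4). Exchanging the two remaining letters of a block preserves $V$, $K_\gamma$ and $\Omega_\gamma$. After averaging $\ell$ over these exchanges, it depends on those two frequencies only through their sum, which is a linear function of $\theta_{\cI}$ on $W$. Now $\Omega_\gamma=K_\gamma\ell$ is a polynomial identity in $\theta_{\cI}$, by (F4), and (b) applies. The last assertions follow by substitution.
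\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\eta\in\N^S$ with $|\eta|=m$. If $\eta\equiv b[i]$ with $i\in\hS$, then $\eta=m[i]$. If $\eta\equiv b([i]-[j])$ with $i,j\in\hS$ and $b>0$, then $\eta=\nu^e-[j]$ for a reaction $e$ with $o(e)=i$.
\end{lemma}

\begin{proof}
Write the difference of the two sides as $\sum t_e\varrho_e$. Abbreviate $t_q^l=t_{e_q^l}$, and put $x_0=t_{e_0}$ and $x_q=t_q^1+2t_q^2$.

In the first case, the charge gives $m=b\chi_i$, so $i\in S$ and $b=m$. The passive entries show that $t_q^1=-t_q^2$ and that all other $t_e$ vanish. Suppose $q$ is least with $t_q^1\neq0$. Then $\sum t_e\varrho_e$ is negative on the whole block of $\Pi_{q-1}^1$ or of $\Pi_{q-1}^2$, contradicting $\eta\geq0$.

In the second case $m=b(\chi_i-\chi_j)$, so $b=1$. Moreover, either $i$ is a passive output and $j\in S$, or $i\in S$ and $j$ is a passive input. The sum of the $t_e$ over the reactions using a given passive letter is one for this letter, and zero for every other. If $j$ is a passive input, its reaction is the only hub reaction with $t_e\neq0$. The entry $-1$ at its output must be cancelled, so $i$ is that hub.

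In both situations $\sum t_e\varrho_e$ is thus nonnegative on all clusters. Its entry at the filler of $\Pi_{q-1}^l$, $l=1,2$, is $x_{q-1}+(m-5-21l)t_q^l$, and $m-5-21l\geq3$. So $x_{q-1}\leq2$ implies $t_q^1,t_q^2\geq0$. Since their sum is at most one, this implies $x_q\leq2$. Starting from $x_0\leq1$, we find that all $t_e$ are nonnegative. They sum to one, which proves the claim.
\end{proof}

Fix $\theta\in V$ such that every rational polynomial vanishing at $\theta$ vanishes on $V$. This excludes only countably many proper analytic subsets. The coordinates of $\theta$ in a basis of $W_\Z$ are then linearly independent over $\Q$, and
\begin{equation}\label{eq:Knonzero}
K_\gamma(\theta)\neq0\qquad\text{for all words }\gamma\notin\cR .
\end{equation}

\subsection{Integer frequencies}

For $k\in W_\Z$, $\gamma\in\Z^S$ and $\kappa\in\Z$, define the \emph{divisors}
\begin{align*}
\Delta^+(\gamma,\kappa)&=(K_\gamma+\kappa)^2-\kappa^2-\Omega_\gamma,\\
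\Delta^-(\gamma,\kappa)&=(K_\gamma-\kappa)^2+\kappa^2-\Omega_\gamma=\tfrac12\big((K_\gamma-2\kappa)^2-P_\gamma\big),
\end{align*}
with all forms evaluated at $k$. Put $\kappa_{ij}^b=\frac12\big((1-b)k_i+(1+b)k_j\big)$.

\begin{proposition}\label{prop:modes}
Let $\lambda_e\neq0$ be given. There is $c_0>0$ such that for every small $h>0$ there are $c_h>0$, a sequence $T\to\infty$, and vectors $k=T\theta+O(1)$ in $W_\Z$ with odd entries, with the following properties. Here $\kappa\in\Z$ and $\gamma\in\Z^S$, $|\gamma|\leq4n$, are arbitrary.
\begin{enumerate}[(a)]
\item $hT/\Omega_{\varrho_e}(k)=\lambda_e+O(h)$ for every reaction $e$.
\item If $\eta\in\N^S$ and $|\eta|=m$, then $|\Delta^+(\eta,\kappa)|\geq c_0T$, unless $\eta=\nu^e-[i]$ and $\kappa=k_i$ for some $e,i$. In that case $\Delta^+=-\Omega_{\varrho_e}(k)$.
\item $|\Delta^+(\gamma,\kappa)|\geq c_hT$, except in the following cases, where it is zero:
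\[
\gamma=0;\qquad\gamma=b[i],\ b\text{ odd},\ \kappa=\tfrac{1-b}2k_i;\qquad\gamma=b([i]-[j]),\ b\geq1,\ \kappa=\kappa_{ij}^b .
\]
\item $\Delta^-(\gamma,\kappa)\neq0$, unless $\gamma=0$ or one of $\kappa$, $K_\gamma-\kappa$ equals some $k_j$, $j\in S$. If $\chi(\gamma)=2-m$, then $|\Delta^-(\gamma,\kappa)|\geq c_hT$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Congruences.} If $P_\gamma|_W$ has rank at least two, it represents a quadratic nonresidue modulo every large prime. Use a different prime for each such $\gamma$, and the vector $(\chi_j)\in W_\Z$ modulo two. The Chinese remainder theorem gives a class $k^0+N_0W_\Z$ on which all entries are odd and none of these $P_\gamma$ is a square. We take $k$ in this class.

If $P_\gamma|_W$ has rank at most one, Lemma \ref{lem:divide}(a) and a $2\times2$ determinant leave two possibilities:
\begin{equation}\label{eq:rankone}
\gamma=b[i],\ \ P_\gamma=b(2-b)k_i^2;\qquad\gamma=b[i]+(2-b)[j],\ \ P_\gamma=b(2-b)(k_i-k_j)^2 .
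\end{equation}
By (F1) and \eqref{eq:Knonzero}, the $k_j$ will be distinct and nonzero. Then $P_\gamma\geq0$ only for $\gamma=0,[i],2[i],[i]+[j]$, and the first part of (d) follows.

\emph{Equidistribution.} Consider the finitely many functions
\[
\phi=\Omega_\gamma/K_\gamma\quad(\gamma\notin\cR),\qquad\phi=\sqrt{P_\gamma}\quad(\chi(\gamma)=2-m,\ P_\gamma(\theta)>0).
\]
They are smooth near $\theta$ in $W$ and homogeneous of degree one. Respectively,
\begin{equation}\label{eq:dist}
|\Delta^+(\gamma,\kappa)|\geq|K_\gamma(k)|\dist(\phi(k),\Z),\qquad|\Delta^-(\gamma,\kappa)|\geq\tfrac12\phi(k)\dist(\phi(k),\Z).
\end{equation}
Choose a real vector $\vartheta$ whose entries, together with the coordinates of $\theta$ in a basis of $W_\Z$, are independent over $\Q$, and such that
\[
\phi(\theta)=\ell_\phi(\theta)+\mathbf n_\phi\cdot\vartheta
\]
for rational linear forms $\ell_\phi$ on $W$ and integer vectors $\mathbf n_\phi$. Replace $N_0$ by a multiple so that each $\ell_\phi$ is integral on $N_0W_\Z$.

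By Kronecker's theorem, for any $\xi\in W$ and any $\zeta$ there are $T\to\infty$ and $k\in k^0+N_0W_\Z$ with $k-T\theta\to\xi$ and $T\vartheta\to\zeta$ modulo one. Since $\phi(k)=T\phi(\theta)+D\phi(\theta)\xi+o(1)$, we get
\begin{equation}\label{eq:limit}
\phi(k)\to\ell_\phi(k^0)+\mathbf n_\phi\cdot\zeta+(D\phi(\theta)-\ell_\phi)\xi\pmod 1,\qquad\frac{\Omega_\gamma(k)}T\to D\Omega_\gamma(\theta)\xi\quad(\gamma\in\cR).
\end{equation}
Fix $\zeta$ so that $\ell_\phi(k^0)+\mathbf n_\phi\cdot\zeta\notin\Z$ whenever $\mathbf n_\phi\neq0$. By (F5), there is $\xi_1\in W$ with $D\Omega_{\varrho_e}(\theta)\xi_1=1/\lambda_e$ for all $e$. Take $\xi$ within $h^2$ of $h\xi_1$, avoiding countably many affine hyperplanes. We can thereby ensure that the second limit in \eqref{eq:limit} is nonzero for $\gamma\neq0$, and that the first is not an integer unless $\mathbf n_\phi=0$ and $D\phi(\theta)=\ell_\phi$. This gives (a).

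\emph{Proof of (b).} Let $\phi=\Omega_\eta/K_\eta$. If $\mathbf n_\phi\neq0$, the first limit in \eqref{eq:limit} stays away from $\Z$ uniformly for small $h$, and \eqref{eq:dist} applies. If $\mathbf n_\phi=0$, then $\Omega_\eta=K_\eta\ell_\phi$ on $V$. By Lemmas \ref{lem:divide} and \ref{lem:rigid}, either $\eta=m[i]$ or $\eta=\nu^e-[i]$. In the first case $\Delta^+=mk_i(2\kappa+(m-1)k_i)$, and the last factor is odd. In the second case $\Delta^+=-\Omega_{\varrho_e}(k)+2K_\eta(\kappa-k_i)$, and the first term is $O(hT)$.

\emph{Proof of (c) and the rest of (d).} For $\gamma\in\cR\setminus\{0\}$ we have $\Delta^+=-\Omega_\gamma$, which is handled by \eqref{eq:limit}. If $\chi(\gamma)=2-m$, then $P_\gamma(\theta)\neq0$ by Lemma \ref{lem:divide}(c), because $2-m\notin\{0,2,2\pm2m\}$. If $P_\gamma(\theta)<0$, the divisor $\Delta^-$ is at least of order $T^2$.

By \eqref{eq:dist}, only the case $\mathbf n_\phi=0$, $D\phi(\theta)=\ell_\phi$ remains. Then the rational quadratic form $\Omega_\gamma-K_\gamma\ell_\phi$, respectively $P_\gamma-\ell_\phi^2$, has a critical point on $W$ at $\theta$. Its kernel is a rational subspace containing $\theta$, so the form vanishes on $W$. For $\phi=\sqrt{P_\gamma}$, the list \eqref{eq:rankone} forces $\chi(\gamma)\in\{1,2\}$, a contradiction. For $\phi=\Omega_\gamma/K_\gamma$, Lemma \ref{lem:divide}(b) gives $\gamma=b[i]$ or $b([i]-[j])$. Then $\phi(k)$ equals $k_i$ or $k_i+k_j$. So $\Delta^+=K_\gamma(2\kappa+K_\gamma-\phi(k))$ is an integer multiple of $K_\gamma$, and it vanishes exactly in the cases listed.
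\end{proof}

We call the $\kappa_{ij}^b$ with $i\neq j$ in $S$ and $2\leq b\leq2n$ \emph{paired modes}. By (F1) and \eqref{eq:Knonzero}, for large $T$ they are distinct from each other and from all $k_l$, $l\in\hS$.

\section{Normal form for the nonlinear Schr\"odinger equation}\label{sec:normal}

Fix the network, the $\lambda_e$, and $h,T,k$ as above. Define $\rho,\beta_0>0$ by
\begin{equation}\label{eq:rho}
\beta_0=\mu_3\rho^{2n}=\frac{\mu_1\mu_2\rho^{2m+2}}{hT}.
\end{equation}
For fixed $h$ we have $\rho\asymp T^{-1/(8m+8)}$ and $\beta_0\asymp T^{-5/4}$. Replace $u$ by $\rho u$, and put $\Lambda=\ii\partial_x^2$. Equation \eqref{eq:main} becomes $\dot u=\Lambda u+G+G_*$, where $G=G_0+G_++G_-$ and
\[
G_0=\ii\rho u^2,\quad G_+=\ii\mu_1\rho^mu^{m+1},\quad G_-=-\mu_2\rho^{m+2}u^2\bar u^{m+1},\quad G_*=-\beta_0|u|^{2n}u .
\]
An additional term $u^2O(|u|^{5n})$ becomes $O(T^{-3})$ and is absorbed in the remainders below.

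Write $u=v+w$, where $v=\sum_{j\in S}a_je^{\ii k_jx}$ and $w=\sum w_\kappa e^{\ii\kappa x}$ contains all other modes, including the passive ones. Put $J_j=|a_j|^2$. We work on a fixed large ball. The notation $O(T^{-q}w^l)$ stands for a smooth map which vanishes to order $l$ at $w=0$ and whose derivatives of each fixed order are bounded by $CT^{-q}$, where $C$ may depend on $h$.

\begin{proposition}\label{prop:normal}
For large $T$, a smooth change of variables $u\mapsto u+O(T^{-1})$ brings the equation to the form
\begin{equation}\label{eq:normal}
\begin{aligned}
\dot v&=\Lambda v+\beta_0\big(Z(v)+R_1(v)\big)+O(T^{-2})+O(w),\\
\dot w&=\Lambda w+\beta_0\big(L(v)+R_2(v)\big)w+O(T^{-3})+O(T^{-2}w)+O(w^2).
\end{aligned}
\end{equation}
Here $\|R_1\|_{C^s}+\|R_2\|_{C^s}\leq Ch$ with $C$ independent of $h$, and $Z(v)_j=g_j(J)a_j$. The field $(Z(v),L(v)w)$ is polynomial, commutes with $e^{t\Lambda}$, and is independent of $h$ and $T$ up to relabeling the modes. The diagonal entry of $L$ is $g_\sigma$ at a passive mode $k_\sigma$, and $g_\infty$ elsewhere. Its only other entries $L_{ij}^b$ send $\kappa_{ij}^b$ to $\kappa_{ji}^b$. For $J\in\cJ$, as $\varepsilon\to0$,
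\begin{equation}\label{eq:offdiag}
|L_{ij}^b|\leq\tfrac{10}{11}\Dout+o(1)\quad\text{if }i,j\in X_0,\qquad\sup|L_{ij}^b|\cdot\sup|L_{ji}^b|=O(\varepsilon)\quad\text{otherwise.}
\end{equation}
\end{proposition}

The proof occupies the rest of this section.

\subsection{Three changes of variables}

We use normal form transformations as in \cite{Sh}. The \emph{word} of a monomial vector field is the exponent of $a$ minus the exponent of $\bar a$. A monomial with word $\gamma$ has divisor $\Delta^+(\gamma,0)$ if it does not contain $w$. Its divisor is $\Delta^+(\gamma,\kappa)$ if its only other factor is $w_\kappa$, and $\Delta^-(\gamma,\kappa)$ if its only other factor is $\bar w_\kappa$. It is \emph{resonant} if the divisor is zero. All words below have length at most $4n$. By Proposition \ref{prop:modes}(c), a resonant monomial without $w$ has word $0$ or $[j]$.

Let $N^\flat$ be a sum of nonresonant monomials of a field $N$, and obtain $\psi$ by dividing each by $\ii$ times its divisor. Then $D\psi\,\Lambda u-\Lambda\psi=N^\flat$. The substitution $u\mapsto u+\psi(u)$ therefore changes $\Lambda+N$ into
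\begin{equation}\label{eq:change}
\Lambda u+(\mathrm{Id}+D\psi)^{-1}\big(N(u+\psi)-N^\flat(u)\big).
\end{equation}
For mild solutions this is justified in the variables $e^{-t\Lambda}u$. All our $\psi$ are affine in $w$. Their linear parts are finite sums of shifts or conjugate reflections composed with bounded multipliers, so bounds on coefficients give bounds in $A(\T)$.

Compositions of monomials will be viewed as trees with vertices $G_0,G_\pm,G_*$. The divisor of a vertex is the square of its output frequency, minus the squares of its $u$-inputs, plus the squares of its $\bar u$-inputs. The divisor of a tree is a signed sum of those of its vertices. A vertex $G_0$ with input frequencies $\kappa',\kappa''$ has divisor $2\kappa'\kappa''$. The charge of a tree is its degree in $u$ minus its degree in $\bar u$. The possible charges are
\begin{equation}\label{eq:charges}
1,\ 2,\ 1\pm m\quad\text{for one vertex},\qquad 1,\ 3,\ 2\pm m,\ -m,\ 1\pm2m\quad\text{for two vertices from }G.
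\end{equation}
Neither $0$ nor $-1$ occurs.

\emph{First change.} Remove from $G$ all nonresonant monomials of degree at most one in $w$. Their divisors are at least $c_hT$ in modulus, because $\bar w$ occurs only in $G_-$, with a word of charge $2-m$. Hence $\psi=O(T^{-1})$. The only resonant monomials of this degree in $G$ form $2\ii\rho w_0v$, which has no $w$-component. By \eqref{eq:change}, the new field is
\[
\Lambda u+2\ii\rho w_0v+N_1+O(w^2),\qquad N_1=G_*+DG\,\psi-D\psi[2\ii\rho w_0v]+O(T^{-2}).
\]
In particular $N_1=O(T^{-1})$. At $w=0$ we have, more precisely,
\begin{equation}\label{eq:third}
N_1=(\mathrm{Id}-D\psi)(G_*+DG\,\psi)+DG_*\psi+\tfrac12D^2G(\psi,\psi)+O(T^{-3}).
\end{equation}

We claim that the monomials of word zero in \eqref{eq:third} are $O(T^{-3})$. By \eqref{eq:charges}, there are none in $G_*+DG\,\psi$. The others have even degree, so their trees contain a vertex $G_0$. The inputs of this vertex have words of nonzero charge, again by \eqref{eq:charges}. By \eqref{eq:Knonzero}, its divisor has order $T^2$. Since the total divisor is zero, a second vertex also has a divisor of order $T^2$. In each tree, all vertices but one come from $\psi$ and carry their divisor in the denominator. The coefficient is therefore $O(\beta_0T^{-2})$ if the tree contains $G_*$, and $O(T^{-1}T^{-2})$ if it has three vertices. This proves the claim.

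\emph{Second change.} Remove the nonresonant monomials displayed in \eqref{eq:third}. The substitution is $u\mapsto u+\psi_2(v)$, with $\psi_2=O(T^{-2})$. Apart from this removal, the field changes by $O(T^{-2})$. At $w=0$, the change in its $w$-component is $O(T^{-3})$. Indeed, there the whole field $N_1$ is $O(T^{-1})$, as is the derivative of the $w$-component of the nonlinearity. Monomials of word $[j]$ belong to the $v$-component. By the claim, the $w$-component at $w=0$ is now $O(T^{-3})$.

\emph{Third change.} The part of the $w$-equation which is linear in $w$ is, up to $O(T^{-2}w)$, that of $G_*+DG\,\psi-D\psi[2\ii\rho w_0v]$. It is $O(T^{-1}w)$. Remove its nonresonant monomials. Their divisors are nonzero integers, so the substitution is $w\mapsto w+O(T^{-1}w)$, with $v$ unchanged. The errors it creates are of the types allowed in \eqref{eq:normal}. All monomials of $D\psi[2\ii\rho w_0v]$ in question are removed, since each has the divisor of a monomial of $\psi$.

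We have obtained \eqref{eq:normal}, with $\beta_0(Z+R_1)$ and $\beta_0(L+R_2)w$ given by resonant parts of $G_*+DG\,\psi$.

\subsection{The resonant terms}

No resonant term maps $\bar w$ to $w$. By Proposition \ref{prop:modes}(d) it would have word zero, hence charge $-1$, which \eqref{eq:charges} excludes. By part (c), the terms mapping $w$ to $w$ are of three kinds: diagonal terms with word $0$, terms with word $b[i]$ for odd $b$, and terms between paired modes with word $b([i]-[j])$. The value $b=1$ in the last kind involves only active modes.

Terms of the second kind have even degree, so they come from trees with two vertices, one of which is $G_0$. The two divisors are nonzero and equal up to sign. Since $\kappa=(1-b)k_i/2$, the inputs of $G_0$ are nonzero bounded integer combinations of the $k_j$, and so have order $T$. These terms are $O(T^{-2}w)$.

All remaining terms, including those of $Z$, have charge one. Those formed from $G_-$ and $\overline{G_-}$ are $O(\rho^{2m+4}/T)=o(\beta_0)$, and go into $R_1,R_2$. The term $G_*$ contributes $-\beta_0\cD_j$ on the diagonal, because $c_{\nu+[j]}=(n+1)c_\nu/(\nu_j+1)$ for $|\nu|=n$.

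There remain the trees with one vertex $G_+$ and one vertex $G_-$. Let $\Delta$ be the divisor of the former, so that the latter has divisor $-\Delta$. By \eqref{eq:rho}, their sum is the resonant part of
\begin{equation}\label{eq:AB}
\beta_0\Big(-\frac{hT}\Delta\Big)\Big\{2u\bar u^{m+1}\,\langle u^{m+1}\rangle-(m+1)u^m\,\langle u^2\bar u^{m+1}\rangle\Big\},
\end{equation}
where angle brackets mark the inner vertex and the factor $-hT/\Delta$ is applied monomial by monomial.

Suppose first that the vertex $G_+$ has at least $m$ inputs which are factors $a_l$. By Proposition \ref{prop:modes}(a),(b), the factor is $\lambda_e+O(h)$ if this vertex is the reaction $e$, and $O(h)$ otherwise.

The only other possibility is that $w$ occurs in the factor $u^m$ of the second product. Then the inner vertex has a word $\gamma'=\gamma-\eta'$, where $\gamma$ is $0$ or $b([i]-[j])$, and $\eta'\geq0$ has length $m-1$. The divisor has order $T^2$ unless $K_{\gamma'}^2=\Omega_{\gamma'}$ on $V$. In that case Lemma \ref{lem:divide}(c) and $\chi(\gamma')=1-m$ give $\gamma'\equiv[\sigma]$, where $\sigma$ is the passive letter of a reaction $e$ of type II. So $\gamma'\equiv[o(e)]-(\nu^e-[\sigma])$. Elements of $\cR$ supported in $S$ vanish on the hubs, since every hub reaction has its own passive letter. Hence $\gamma'_{o(e)}=1$, which forces $\gamma\neq0$ and $i=o(e)$. Lemma \ref{lem:rigid}, applied to $[i]-\gamma'$, yields
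\begin{equation}\label{eq:typeII}
\gamma'=[i]-(\nu^e-[\sigma]).
\end{equation}
The factor is again $\lambda_e+O(h)$, and the term is off-diagonal.

Define $Z$ and $L$ by keeping the terms from $G_*$ and those with the factors $\lambda_e$. The $O(h)$ parts go into $R_1,R_2$.

We now compute the coefficient multiplying a mode $j$, active or not, in its own equation. In the first product of \eqref{eq:AB}, the inner vertex has input $\nu=\nu^e$. If the remaining factor $u$ carries the mode $l$, then $\bar u^{m+1}$ must carry $\nu+[l]-[j]$. This gives
\[
2\lambda_ec_\nu\sum_lc_{\nu+[l]-[j]}J^{\nu+[l]-[j]}=\lambda_ec_\nu^2g^{\mathrm{in}}_{e,j},
\]
since $c_{\nu+[l]-[j]}=c_\nu\nu_j/(\nu_l+1)$ for $l\neq j$. In the second product we have $j=o(e)$, and $u^m$ carries $\eta=\nu-[i]$ for an input $i$. As $\eta_j=0$, the factor $u^2$ carries $[j]+[l]$ for some $l$, and $\bar u^{m+1}$ carries $\eta+[l]$. This gives
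\[
-\lambda_e(m+1)\sum_{i,l}(2-\one_{l=j})c_\eta c_{\eta+[l]}J^{\eta+[l]}=-\lambda_ec_\nu^2g^{\mathrm{out}}_{e,j},
\]
since $(m+1)c_\eta=\nu_ic_\nu$. The diagonal coefficients are therefore those of \eqref{eq:g}.

\subsection{The paired modes}

It remains to prove \eqref{eq:offdiag}. Let $\gamma=b([i]-[j])$ with $b\geq2$, and put $\Theta=(J_i/J_j)^{b/2}$. The entry $L_{ij}^b$ has three kinds of contributions, which we bound using Proposition \ref{prop:network}.
\begin{itemize}
\item From $G_*$ we get $-(n+1)\sum_{|\nu|=n}c_\nu c_{\nu+\gamma}a^{\nu+\gamma}\bar a^\nu=O((J_iJ_j)^{b/2})$.
\item From the first product in \eqref{eq:AB} we get multiples of $\lambda_ea^\nu\bar a^{\nu-\gamma}$, where $\nu=\nu^e$ is of type I and $\nu_i\geq2$. Thus $e\neq e_0$, and the size is $|\lambda_e|J^\nu/\Theta=O(\varepsilon/\Theta)$.
\item From \eqref{eq:typeII} we get terms of size $O(|\lambda_e|J^{\nu^e-[\sigma]}\Theta)=O(\Theta)$. They require that $i$ be a hub and that $\nu^e_j\geq2$, so $j$ is a filler. Then $\Theta^2=O(\varepsilon)$, and these terms are also $O(\varepsilon/\Theta)$.
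\end{itemize}
There are no others, because a paired mode is not a letter of any reaction. If $i\notin X_0$, then $(J_iJ_j)^{b/2}=J_i^b/\Theta=J_j^b\Theta$ gives $L_{ij}^b=O(\varepsilon/\Theta)$ and $L_{ji}^b=O(\Theta)$. Since $\Theta$ varies on $\cJ$ only by a bounded factor, the second estimate in \eqref{eq:offdiag} follows.

Now let $i,j\in X_0$. Up to $o(1)$, the entry is bounded by $(n+1)\sum c_\nu c_{\nu+\gamma}$, summed over $\nu\in\N^{X_0}$ of length $n$. Fix the entries of $\nu$ other than $\nu_i,\nu_j$, and put $t=\nu_i+\nu_j$. Vandermonde's identity gives
\[
\sum_l\binom tl\binom t{l+b}=\binom{2t}{t+b}\leq\frac t{t+1}\sum_l\binom tl^2 .
\]
So the bound is at most $\Dout$ times the mean of $t/(t+1)$ with weights $c_\nu^2$. By symmetry, $t$ has mean $2n/(m+1)=10$. Jensen's inequality gives the factor $10/11$. This completes the proof of Proposition \ref{prop:normal}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

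The proof has three steps. We find an attracting manifold for the truncated normal form, show that it persists, and identify the flow on it.

\paragraph{Step 1.} The field $\mathcal X=(Z(v),L(v)w)$ has the invariant manifold
\[
\cM_0=\{(v,w):J\in\cJ,\ w=0\}\cong M\times\T^N,\qquad N=|S|.
\]
Since the $g_j$ are real, the phases are constant and $J$ obeys \eqref{eq:rate}.

For $J\in\cJ$, the operator $L(v)$ is a direct sum of scalars and $2\times2$ blocks. In the second case of \eqref{eq:offdiag}, a constant weight on one mode of the pair makes both off-diagonal entries $O(\sqrt\varepsilon)$. In the first case, \eqref{eq:Gamma} gives
\[
-\Gamma+\tfrac{10}{11}\Dout\leq-\big(\tfrac{25}{26}-\tfrac{10}{11}\big)\Dout<-\tfrac1{20}\Dout .
\]
Together with Proposition \ref{prop:network}(b), this shows that for small $\varepsilon$ the solutions of $\dot w=L(v)w$ decay at rate at least $\Dout/40$. The norm here is an $\ell^1$ norm with finitely many weights different from one. The tangential rates on $\cM_0$ are $O(\delta)$. We fix $\delta$ and then $\varepsilon$ so small that $\cM_0$ is normally attracting.

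\paragraph{Step 2.} In \eqref{eq:normal}, replace $w$ by $T^{-3/2}w$. As $\beta_0\asymp T^{-5/4}$, the remainders divided by $\beta_0$ become
\[
O(T^{-3/4})+O(T^{-1/4})\quad\text{in the first equation},\qquad O(T^{-1/4})+O(T^{-3/4})+O(T^{-1/4})\quad\text{in the second}.
\]
So for large $T$ the equation near $\cM_0$ reads
\begin{equation}\label{eq:final}
\dot u=\Lambda u+\beta_0\big(\mathcal X(u)+\mathcal E(u)\big),\qquad\|\mathcal E\|_{C^s}\leq Ch .
\end{equation}
After relabeling modes, the space, its norm, $\mathcal X$ and $\cM_0$ are independent of $h$ and $T$.

Let $\Phi_t$ be the flow of \eqref{eq:final}, and choose $t_*\in2\pi\N$ with $|\beta_0t_*-1|\leq2\pi\beta_0$. The group $e^{t\Lambda}$ is isometric and commutes with $\mathcal X$. By Gr\"onwall's inequality, $e^{-t\Lambda}\Phi_t$ is $O(h)$-close in $C^s$ to the time-$\beta_0t$ map of $\mathcal X$, for $0\leq t\leq t_*$. Since $e^{t_*\Lambda}=\mathrm{Id}$, the map $\Phi_{t_*}$ is as close as we wish to the time-one map of $\mathcal X$ when $h$ is small and $T$ is large. Theorem \ref{thm:persist} provides an exponentially attracting manifold $\cM$ for $\Phi_{t_*}$.

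For $0\leq t\leq t_*$, the set $\Phi_t(\cM)$ is invariant under $\Phi_{t_*}$. It lies close to $\cM_0$, because both $e^{t\Lambda}$ and the flow of $\mathcal X$ preserve $\cM_0$. It is therefore contained in $\cM$. Hence $\cM$ is invariant and exponentially attracting for the flow.

\paragraph{Step 3.} Let $\pi$ be a $C^{s-1}$ retraction of a neighborhood of $\cJ$ onto $\cJ\cong M$. The functions $p=\pi(J)$ and $\varphi_j=\arg a_j$ are coordinates on $\cM$. The term $\Lambda$ fixes $p$ and contributes $-k_j^2$ to $\dot\varphi_j$. As $h\to0$ and $T\to\infty$, the field induced on $\cM$ by $\mathcal X+\mathcal E$ in these coordinates tends in $C^r$ to $(2\delta\varsigma Y'',0)$. This proves \eqref{eq:reduced}, with $\beta=2\delta\varsigma\beta_0$.

The changes of variables are diffeomorphisms between open subsets of $A(\T)$, so they preserve exponential attraction. In the original variables, all points of the manifold have norm comparable to $\rho$, and $\rho\to0$ as $T\to\infty$. \qed

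\begin{proof}[Proof of Corollary \ref{cor:chaos}]
(a) Let $Y$ be the suspension of a hyperbolic automorphism of $\T^2$. For some large $t_0$, the derivative of $\exp(t_0Y)\times\mathrm{Id}$ maps a narrow cone about the unstable line strictly into itself, and expands its vectors by a factor greater than $20$. Rotations of $\T^N$ are isometries. So if $\tau$ is small, depending only on $Y$, the time-$t_0/\beta$ map of \eqref{eq:reduced} preserves this cone and expands by at least $10$. This gives a positive Lyapunov exponent everywhere.

For a small fixed $l$, the image of any curve of length $l$ tangent to the cones contains two such curves at distance at least $l$ from each other. Iterating gives positive entropy. The manifolds are compact and avoid zero, so letting $\tau\to0$ produces infinitely many disjoint ones.

(b) Take $M$ to be a torus.

(c) Take $M=\T$, $Y=\sin p\,\partial_p$ and $\tau<1/2$. An orbit through $p=\pi/2$ has its $\alpha$-limit set in $\{|p|\leq\pi/4\}$ and its $\omega$-limit set in $\{|p-\pi|\leq\pi/4\}$.
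\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:holo}]
On a neighborhood of the attracting set, the time-$t$ maps are holomorphic and bounded uniformly for $t\geq0$. By Cauchy's estimates, their derivatives on the set are uniformly bounded as well.
\end{proof}

\section{Open Questions}\label{sec:open}

The construction leaves several problems open.

\begin{enumerate}
\item Does \eqref{eq:quad} have a compact invariant set of positive entropy? This is the last question of \cite{JLT}. Proposition \ref{prop:holo} rules out the attracting mechanism used here.
\item How small can the degree of a universal equation be? We have not tried to optimize $m$ and $n$. Could a combination of $u^2$ and $\bar u^2$ suffice?
\item Can real initial data lie in the basins of the attractors of Theorem \ref{thm:main}?
\item Our attractors are small in $A(\T)$ but involve high frequencies. Is there a version of the theorem in every neighborhood of zero in $H^1(\T)$, or in $C^\infty(\T)$?
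\item The invariant manifolds extend trivially to the equation on $\T^d$. For $d\geq2$, can one find such manifolds which also attract perturbations depending on all the variables?
\end{enumerate}

\end{document}
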